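\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\referenza}{}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Theorem \referenza}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{cor*}{Corollary \referenza}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\rk}{rk}

\title[Homotopy types of generalized complex manifolds]{Homotopy types of generalized complex manifolds below the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

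\begin{document}

\begin{abstract}
We prove that closed generalized complex manifolds of dimension $2n$ have arbitrary homotopy type and Chern classes in degrees up to $n-2$. Every connected finite complex of dimension at most $n-1$ is a homotopy retract of such a manifold, by an $(n-1)$-connected retraction. The structure can be taken generically symplectic, and there is a version for every generic type. The proof closes up Weinstein domains along a flag of Poisson transversals in a Calabi--Eckmann manifold.
\end{abstract}

\maketitle

\section*{Introduction}

The generalized complex structures of N.~Hitchin and M.~Gualtieri \cite{hitchin,gualtieri} include complex and symplectic structures as extreme cases. A manifold that carries one is almost complex. The basic global question of the subject is what else its topology must satisfy.

\medskip

A generalized complex manifold has an underlying Poisson structure. Its \emph{type} at a point is half the codimension of the symplectic leaf through that point. We say that the structure has \emph{generic type} $t$ if the type equals $t$ on a dense open set. Generic type $0$ thus means generically symplectic.

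Nilmanifolds are a main source of closed examples \cite{cg-nil,luv}. D.~Angella, S.~Calamai, and H.~Kasuya \cite{ack} studied the cohomologies of the structures obtained from symplectic fibre bundles over complex manifolds, and applied their results to nilmanifolds. For complex nilmanifolds, it has since been proved that invariant forms always compute the Dolbeault cohomology \cite{hst}. Examples with varying type come from surgeries and torus fibrations \cite{cg-surgery,torres,cg-stable,ckw,sillari}.

The general realization theorems that we know of in the literature are inherited from the two extreme cases. Every finitely presented group is the fundamental group of a closed symplectic $4$-manifold \cite{gompf} and of a compact complex threefold \cite{taubes}. Every closed oriented manifold of even dimension is dominated by a symplectic one \cite{fine-panov}. Symplectic manifolds cannot, however, have arbitrary homotopy type in low degrees, since the powers of the symplectic class do not vanish.

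\medskip

We show that in generalized complex geometry there is no restriction at all in degrees up to $n-2$, already for generically symplectic structures. All structures in this paper are untwisted, and $TX$ carries the complex structure determined, up to homotopy, by the generalized complex structure of $X$.

\renewcommand{\referenza}{\ref{thm:main}}
\begin{thm*}
Let $n\geq 2$ and $0\leq t\leq n$. Let $K$ be a connected finite CW complex of dimension at most $n-\max\{t,1\}$, and let $\xi$ be a complex vector bundle over $K$. Then there exist a closed connected generalized complex manifold $X$, of dimension $2n$ and generic type $t$, and maps $s\colon K\to X$ and $r\colon X\to K$ such that:
\begin{enumerate}
\item $r\circ s$ is homotopic to the identity;
\item $r$ is $(n-1)$-connected;
\item $s^*TX$ is stably isomorphic to $\xi$.
\end{enumerate}
\end{thm*}

Applying this to a skeleton, we get the following.

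\renewcommand{\referenza}{\ref{cor:main}}
\begin{cor*}
Let $n\geq2$, let $M$ be a connected CW complex with finite $(n-1)$-skeleton, and let $\xi$ be a complex vector bundle over $M$. Then there exist a closed, generically symplectic, generalized complex manifold $X$ of dimension $2n$ and a map $f\colon X\to M$ such that $f$ induces isomorphisms on $\pi_k$ and $H^k$ for $k\leq n-2$, and $c_k(X)=f^*c_k(\xi)$ for $2k\leq n-2$.
\end{cor*}

In particular, $M$ may be any closed almost complex manifold of dimension $2n$, with $\xi=TM$. Hence no obstruction to the existence of a generalized complex structure can be read from the $(n-2)$-type of a manifold and the Chern classes in that range. Only the degree $n-1$ separates this range from the one in which Poincar\'e duality itself gives restrictions: for $n$ odd, $b_n$ is even. If $n\geq4$ and $H^2(M;\R)=0$, then $X$ has no symplectic form.

The theorem does not decide whether a given almost complex manifold is generalized complex. We do not control $X$ in the degrees $n-1$, $n$, $n+1$, and all our examples have Euler characteristic zero.

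\medskip

The proof starts from the construction of \cite{ack}, with a fibre that has boundary. We thicken $K$ to a Weinstein domain $W$, multiply it by a closed manifold $Y$, and close up $Y\times W$ by a cap with no relative homotopy in degrees up to $n-2$ (Theorem \ref{thm:cap}). To build the cap, we write $W$ as a Lefschetz fibration over a disc, by the theorem of E.~Giroux and J.~Pardon \cite{gp}, and absorb the disc into the base $Y$. This can be repeated on the fibre, provided that $Y$ starts a flag in which each term is a null-homologous Poisson transversal of codimension $2$ in the next. We find such flags in Calabi--Eckmann manifolds (Proposition \ref{prop:flag}). Letting the two spheres grow \emph{in turn} along the flag is what gives the range $n-2$.

Iterating Lefschetz fibrations on their fibres is a familiar device, see \cite{auroux}. The use of an auxiliary torus next to an open book recalls F.~Bourgeois' construction \cite{bourgeois}. For $t=0$, the first step of the flag is a form of the surgery of \cite{cg-surgery}.

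\section{Generalized complex structures and transversals}

We use the Dorfman bracket
\[
[V+\alpha,V'+\alpha']\;=\;[V,V']+\mathcal L_V\alpha'-\iota_{V'}d\alpha
\]
on $TM\oplus T^*M$. A \emph{generalized complex structure} is an endomorphism $\J$ of this bundle, orthogonal for the natural pairing, such that $\J^2=-1$ and the $i$-eigenbundle $L$ is involutive. Equivalently, the last condition reads
\begin{equation}\label{eq:nij}
[\J a,\J b]\;=\;[a,b]+\J\bigl([\J a,b]+[a,\J b]\bigr)\;.
\end{equation}
We recall the following facts from \cite{gualtieri}.
\begin{itemize}
\item Let $X_f$ be the vector part of $\J df$. Then $\{f,g\}:=X_f(g)$ is a Poisson bracket.
\item A symplectic form $\omega$ defines a structure with $\J V=\iota_V\omega$. A holomorphic Poisson bivector $\sigma$ defines a structure whose Poisson bivector is a non-zero real multiple of $\operatorname{Im}\sigma$. Products of generalized complex manifolds are generalized complex.
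\item For a closed real $2$-form $B$, conjugation by $V+\alpha\mapsto V+\alpha+\iota_VB$ gives a new structure with the same Poisson bracket. If $B$ is exact, we call it an \emph{exact transform}.
\item $\J$ determines a homotopy class of almost complex structures on $M$. This is compatible with products, and it gives the usual class for a symplectic form.
\end{itemize}

\medskip

A submanifold is a \emph{Poisson transversal} if the Poisson bivector is non-degenerate on its conormal bundle. The next lemma is a special case of the normal form of H.~Bursztyn, H.~Lima, and E.~Meinrenken \cite{blm}, see also \cite{ab}. We prove it in the form that we need. Write $D_\varrho\subset\C$ for the closed disc of radius $\varrho$, with its standard area form.

\begin{lem}\label{lem:product}
Let $Y'$ be a generalized complex manifold. Let $w\colon Y'\to\C$ be a smooth function whose zero set $Y$ is compact and connected, with $\{\operatorname{Re}w,\operatorname{Im}w\}\neq0$ along $Y$. Then $Y$ has a generalized complex structure and a tubular neighbourhood $Y\times D_\varrho$ such that:
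\begin{enumerate}
\item after an exact transform of $Y'$, the structure on $Y\times D_\varrho$ is the product one;
\item the angular coordinate of the disc extends from $Y\times(D_\varrho\setminus\{0\})$ to a smooth map $\theta\colon Y'\setminus Y\to S^1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $w=u+iv_0$. Replacing $w$ by $\bar w$ if necessary, we have $\{u,v_0\}>0$ near $Y$. Define $v$ near $Y$ by $X_u(v)=1$ and $v=0$ on $\{v_0=0\}$. Then $v$ is a positive multiple of $v_0$, and $\{u,v\}=1$. The fields $X_u$ and $X_v$ commute. Their flows give a tubular neighbourhood $Y\times D_\varrho$, with disc coordinate $u+iv$, in which $X_u=\del_v$ and $X_v=-\del_u$. Off $Y$, the functions $u+iv$ and $w$ are linearly homotopic through non-vanishing functions. Since $w/|w|$ is defined on all of $Y'\setminus Y$, we get (2) after shrinking $\varrho$.

Write
\[
\J du=\del_v+\alpha_1\;,\qquad -\J dv=\del_u+\alpha_2\;.
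\]
These two sections span an isotropic sub-bundle. So there is a $2$-form $B'$ with $\iota_{\del_v}B'=\alpha_1$ and $\iota_{\del_u}B'=\alpha_2$ that vanishes on the slices $Y\times\{\mathrm{pt}\}$. By \eqref{eq:nij}, we have $[\J du,\J dv]=\J d\{u,v\}=0$, which means that $\iota_{\del_u}\iota_{\del_v}dB'=0$. Hence
\[
dB'\;=\;du\wedge H_1+dv\wedge H_2\;,
\]
where $H_1$ and $H_2$ are families of $2$-forms on $Y$. As $dB'$ is closed, these forms are closed on $Y$ and satisfy $\del_uH_2=\del_vH_1$. Let $B''$ be the family of closed $2$-forms on $Y$ with $\del_uB''=H_1$, $\del_vB''=H_2$, and $B''=0$ at the origin. Then $B:=B'-B''$ is closed, and it has the same contractions with $\del_u$ and $\del_v$ as $B'$. It vanishes on $Y\times\{0\}$, so it is exact. We extend a primitive to $Y'$ and transform by $-B$.

Now $\J du=\del_v$ and $\J dv=-\del_u$. The span of $du,dv,\del_u,\del_v$ is $\J$-invariant and carries the structure of the form $du\wedge dv$. Its orthogonal complement $TY\oplus T^*Y$ is invariant too. Finally, $L$ contains $\del_v+i\,du$ and $\del_u-i\,dv$, and bracketing with these sections is the Lie derivative along $\del_v$ and $\del_u$. So $\J$ is invariant under the translations of the disc, and (1) follows.
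\end{proof}

\section{Flags of transversals in Calabi--Eckmann manifolds}

Fix $n\geq2$ and $0\leq t\leq n$, and set $j_0:=\max\{t,1\}$. For $j\geq1$, put
\[
b_j:=2\lfloor j/2\rfloor+1\;,\qquad a_j:=2j-b_j\;.
\]
These are odd numbers, and
\begin{equation}\label{eq:ab}
b_j\geq j\;,\qquad b_j\geq a_j\geq j-1\;.
\end{equation}

\begin{prop}\label{prop:flag}
There exist generalized complex manifolds
\[
Y_{j_0}\subset Y_{j_0+1}\subset\dots\subset Y_n
\]
of generic type $t$, with $Y_j$ diffeomorphic to $S^{a_j}\times S^{b_j}$, such that for $j_0\leq j<n$:
\begin{enumerate}
\item $Y_j$ has a tubular neighbourhood $Y_j\times D_\varrho$ in $Y_{j+1}$ with the two properties of Lemma \ref{lem:product};
\item the complement $P_j:=Y_{j+1}\setminus(Y_j\times\inte D_\varrho)$ is homotopy equivalent to $S^1\times S^{b_j}$, with a meridian $\{*\}\times\del D_\varrho$ corresponding to $S^1\times\{\mathrm{pt}\}$.
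\end{enumerate}
\end{prop}

\begin{proof}
\emph{The ambient manifold.} Choose $N\geq n$ with $N-t$ even. Split $z=(z_0,\dots,z_N)\in\C^{N+1}$ as $(z^{\mathrm{ev}},z^{\mathrm{odd}})$, according to the parity of the index. Put $\tau_k=1$ for $k$ even and $\tau_k=i$ for $k$ odd. Let $\lambda\in\C$ act by $z_k\mapsto e^{\tau_k\lambda}z_k$. The quotient $Z$ of $\{z^{\mathrm{ev}}\neq0,\ z^{\mathrm{odd}}\neq0\}$ is a Calabi--Eckmann manifold of complex dimension $N$, see \cite{calabi-eckmann}.

Set $\ell_0:=\log|z^{\mathrm{ev}}|$ and $\ell_1:=\log|z^{\mathrm{odd}}|$. The invariant functions
\[
\zeta_k:=e^{-\ell_0+i\ell_1}z_k\quad(k\text{ even})\;,\qquad
\zeta_k:=e^{-\ell_1-i\ell_0}z_k\quad(k\text{ odd})
\]
identify $Z$ with the product of the two unit spheres.

Consider the skew-symmetric matrix
\[
s_{kl}:=\begin{cases}\sign(k-l)&\text{if }\max\{k,l\}>t\;,\\0&\text{otherwise}\;,\end{cases}
\]
and the holomorphic Poisson bivector $\sigma:=\sum_{k<l}s_{kl}\,z_k\del_{z_k}\wedge z_l\del_{z_l}$. It descends to $Z$ and defines a generalized complex structure there. Write $\log z_k=x_k+iy_k$. Up to a common non-zero real factor, the real Poisson bracket is given by
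\[
\{y_k,x_l\}=s_{kl}\;,\qquad\{x_k,x_l\}=\{y_k,y_l\}=0\;.
\]

\emph{The flag.} For $\varepsilon>0$ small and $j_0\leq j\leq N$, let
\[
Y_j:=\{\zeta_k=\varepsilon\ \text{ for all } k>j\}\subset Z\;.
\]
This is a product of two round spheres in the coordinates $\zeta_0,\dots,\zeta_j$. The sphere involving $\zeta_j$ has dimension $b_j$, and the other has dimension $a_j$. We claim that $Y_j$ is a Poisson transversal in $Z$.

Write $\log\zeta_k=x'_k+iy'_k$. The functions $x'_k$ and $y'_k-y_k$ depend only on $|z_0|,\dots,|z_N|$, and
\[
dx'_l\;=\;dx_l-\sum_{p\equiv l\ (2)}|\zeta_p|^2\,dx_p\;.
\]
Therefore $\{x'_k,x'_l\}=0$ and
\[
\{y'_k,x'_l\}\;=\;s_{kl}-\sum_{p\equiv l\ (2)}|\zeta_p|^2s_{kp}\;.
\]
By continuity, these formulas hold wherever $\zeta_k\zeta_l\neq0$. Let $k,l>j$. We have $s_{kp}=1$ for $p\leq j$, while $|\zeta_p|=\varepsilon$ on $Y_j$ for $p>j$. Since $\sum_{p\equiv l}|\zeta_p|^2=1$, we obtain
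\[
\{y'_k,x'_l\}\;=\;\sign(k-l)-1+O(\varepsilon^2)\qquad\text{on }Y_j\;,
\]
uniformly. The matrix $(\sign(k-l)-1)_{k,l>j}$ is triangular, with $-1$ on the diagonal. So, for $\varepsilon$ small, the matrix of all brackets of the defining functions $x'_k,y'_k$, $k>j$, is invertible. This proves the claim.

We now apply Lemma \ref{lem:product} repeatedly, starting from $Y_N=Z$. Suppose that $Y_{j+1}$ has a generalized complex structure such that a neighbourhood of it in $Z$ is, as a Poisson manifold, the product of $Y_{j+1}$ with a symplectic polydisc. The Poisson bivector on the conormal bundle of $Y_j$ in $Z$ is then block diagonal. By the claim, $Y_j$ is a Poisson transversal in $Y_{j+1}$, where it is cut out transversally by $w=\zeta_{j+1}-\varepsilon$. The lemma gives the structure on $Y_j$ and property (1), and the induction continues.

The inclusion $Y_j\subset Y_{j+1}$ is the product of $S^{b_j}$ with the inclusion of a round sphere $S^{a_j}\subset S^{a_j+2}$. This gives (2).

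\emph{The type.} The type of $Y_j$ at a point equals that of $Z$, namely $N-\rk\sigma$. The rank of $\sigma$ is constant on the open torus orbit $Z^\circ=\{\zeta_0\cdots\zeta_N\neq0\}$, and $Y_j\cap Z^\circ$ is dense in $Y_j$. On $Z^\circ$, the rank of $\sigma$ is that of the form $(s_{kl})$ on the hyperplane
\[
H:=\Bigl\{h\in\C^{N+1}\ \Bigm|\ \sum_k h_k\tau_k=0\Bigr\}\;.
\]

Suppose that $t\geq1$. The rows $0,\dots,t$ of $(s_{kl})$ coincide, so its rank is at most $N-t+1$. The rank and $N-t$ are both even, so the rank is at most $N-t$. On the other hand, the transversal $Y_t$ has real codimension $2(N-t)$ and meets $Z^\circ$. Thus $\rk\sigma=N-t$ on $Z^\circ$.

Suppose that $t=0$. The matrix $(s_{kl})$ has odd size, so it is singular. Subtracting consecutive rows shows that its kernel is spanned by $((-1)^k)_k$. This vector is not in $H$, because $\sum_k(-1)^k\tau_k$ has real part $N/2+1$. Thus $\rk\sigma=N$ on $Z^\circ$.
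\end{proof}

\section{Weinstein domains and Lefschetz fibrations}

A \emph{Weinstein domain} is a compact manifold $W$ with a symplectic form $\omega=d\lambda$ whose Liouville field points outwards along $\del W$ and is gradient-like for a Morse function having $\del W$ as its maximal level, see \cite{ce}. In dimension $0$, it is a finite set. If $\dim W=2m$, then all critical points have index at most $m$. Dually:
\begin{equation}\label{eq:dual}
W\text{ is obtained from }\del W\text{, up to homotopy, by attaching cells of dimension}\geq m\;.
\end{equation}
For $0<\delta<1$, the Liouville flow embeds $(W,\delta\omega)$ in $(W,\omega)$, with a collar as complement.

The following is a standard consequence of Weinstein handle attachment.

\begin{lem}\label{lem:thick}
Let $K$ be a connected finite CW complex of dimension at most $m$, and let $\xi$ be a complex vector bundle over $K$. Then there exist a Weinstein domain $W$ of dimension $2m$ and a homotopy equivalence $W\to K$ under which $TW$ is stably isomorphic to $\xi$.
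\end{lem}

\begin{proof}
For $m\leq1$, all complex bundles over $K$ are trivial, and we take a point or a surface with boundary.

Let $m\geq2$. We may assume that $K$ has a single vertex, and we start from a ball. Suppose that $W_0$ realizes a subcomplex, together with a stable isomorphism of bundles, and consider a further cell of dimension $k\leq m$. By \eqref{eq:dual}, its attaching map is represented by a map $g\colon S^{k-1}\to\del W_0$.

Let $\eta$ be the contact distribution of $\del W_0$, which has complex rank $m-1$. The trivialization of $\xi$ over the cell gives a stable trivialization of $g^*\eta$. The bundle $(TS^{k-1}\otimes\C)\oplus\C^{m-k}$ has the same rank and is stably trivialized by the disc $D^k$. Since $U/U(m-1)$ is $(2m-2)$-connected, the resulting stable isomorphism is homotopic to an isomorphism
\[
(TS^{k-1}\otimes\C)\oplus\C^{m-k}\;\cong\; g^*\eta\;.
\]
By Gromov's $h$-principle for isotropic immersions \cite[Chapter 7]{ce}, this formal datum is homotopic to an isotropic immersion with trivialized symplectic normal bundle. A generic such immersion is an embedding, as $2(k-1)<2m-1$. We attach a Weinstein handle along it. The homotopy equivalence and the stable isomorphism extend over the handle.
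\end{proof}

\medskip

Giroux and Pardon \cite[Theorem 1.10]{gp} proved that every Weinstein domain is deformation equivalent to the total space of an abstract Weinstein Lefschetz fibration. This consists of a Weinstein domain $F$ of dimension two less and a finite sequence of parametrized exact Lagrangian spheres in $F$. Such data define an exact Lefschetz fibration over the disc, trivial near its horizontal boundary \cite[Lemma 16.9]{seidel}, with the same completed total space \cite[Proposition 8.1]{bee}. We use these results in the following form, where $\omega_0$ is the area form of the unit disc $D$.

\begin{thm}[\cite{gp,seidel,bee}]\label{thm:lef}
Let $(W,\omega)$ be a Weinstein domain of dimension $2m\geq2$. Then there exist a Weinstein domain $(F,\omega_F)$ of dimension $2m-2$, a Lefschetz fibration $\pi\colon E\to D$ with fibre $F$, and a closed $2$-form $\Omega$ on $E$, such that:
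\begin{enumerate}
\item a neighbourhood of the horizontal boundary is identified with $D\times U$, where $U$ is a collar of $\del F$, and there $\pi$ is the projection and $\Omega=\omega_F$;
\item over $A:=\{1/2\leq|z|\leq1\}$, the pair $(E,\Omega)$ is a flat bundle with fibre $(F,\omega_F)$, whose monodromy $\varphi$ is a symplectomorphism equal to the identity on $U$, compatibly with (1);
\item for every sufficiently large $R$, the form $\Omega+R\,\pi^*\omega_0$ is symplectic, and $(W,c\,\omega)$ embeds symplectically in the interior of $E$ for some $c>0$, in such a way that $E\setminus\inte W$ is an $h$-cobordism.
\end{enumerate}
\end{thm}

Here the corners of $E$ are understood to be rounded when $E$ is compared with $W$. Property (2) is arranged by pulling the fibration back along a map of the disc that fixes a smaller disc containing the critical values and retracts $A$ radially onto a circle. The embedding in (3) comes from identifying the completions of $W$ and $E$ and shrinking by the Liouville flow. For $m=1$, the map $\pi$ is a branched covering, $F$ is a finite set, and $\Omega$ is supported near the ramification points.

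\section{Fibrations and caps}

We keep $n$, $t$, and the manifolds $Y_j$ of Proposition \ref{prop:flag}, and we denote by $*$ a point of $Y_j$. A pair of spaces is \emph{$k$-connected} if, up to homotopy, the larger space is obtained from the smaller by attaching cells of dimension greater than $k$. The spaces may be disconnected or empty. This property is preserved by composing inclusions and by gluing the same space to both members of a pair along a subspace of the smaller one.

\begin{thm}\label{thm:cap}
Let $j_0\leq j\leq n$, and let $(W,\omega)$ be a Weinstein domain of dimension $2n-2j$. For every sufficiently small $\delta>0$, the product $Y_j\times(W,\delta\omega)$ embeds in a closed generalized complex manifold $M$ of dimension $2n$ and generic type $t$, in such a way that the cap $C:=M\setminus(Y_j\times\inte W)$ satisfies:
\begin{enumerate}
\item[(a)] the pair $(C,\{*\}\times\del W)$ is $(n-2)$-connected;
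\item[(b)] the projection $Y_j\times\del W\to\del W$ extends to a continuous map $C\to\del W$.
\end{enumerate}
\end{thm}

\begin{proof}
We first note that (a) and (b) pass from a domain $W^+$ to a subdomain $W$ whenever $S:=W^+\setminus\inte W$ is an $h$-cobordism. Indeed, the new cap is the union of the old one and $Y_j\times S$, and $S$ deformation retracts onto each of its ends. In particular, by the Liouville flow, it suffices to find one value of $\delta$.

We argue by descending induction on $j$. For $j=n$, the domain $W$ is a finite set, and we take $M=Y_n\times W$ and $C=\varnothing$.

\smallskip
\emph{Step 1: construction of $M$.} Let $j<n$, and apply Theorem \ref{thm:lef} to $W$. The fibre $F$ has dimension $2n-2(j+1)$. By induction, $Y_{j+1}\times(F,\delta\omega_F)$ embeds in a closed generalized complex manifold $M'$, with a cap $C'$ satisfying (a) and (b).

Let $Y_j\times D_\varrho\subset Y_{j+1}$ be the tubular neighbourhood of Proposition \ref{prop:flag}, and write $P:=P_j$ for its complement. We take $\delta$ so small that $R:=\varrho^2/\delta$ is as large as Theorem \ref{thm:lef}(3) requires. An exact $2$-form on $Y_{j+1}$, pulled back to $Y_{j+1}\times F$, extends to an exact $2$-form on $M'$. So, after an exact transform of $M'$, we may assume that the structure of $Y_{j+1}$ is the product one on $Y_j\times D_\varrho$.

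Identify $D$ with $D_\varrho$ by scaling, so that $Y_j\times D$ carries the product of the structure of $Y_j$ and the form $\varrho^2\omega_0$. On $E$, consider the symplectic form
\[
\omega_E\;:=\;\delta\,(\Omega+R\,\pi^*\omega_0)\;=\;\delta\,\Omega+\pi^*(\varrho^2\omega_0)\;.
\]
Give $Y_j\times E$ the product structure.

Let $T:=\pi^{-1}(\del D)\to S^1$ be the mapping torus of $\varphi$. Pull it back by the map $\theta$ of Lemma \ref{lem:product}(2), restricted to the region $P\cup(Y_j\times A)$ of $Y_{j+1}$. We obtain a bundle with fibre $(F,\delta\omega_F)$, whose transition maps are locally constant powers of $\varphi$. These preserve the product of the structure of $Y_{j+1}$ and $\delta\omega_F$. Hence the total space $\theta^*T$ is generalized complex.

Over $Y_j\times A$, the map $\theta$ is the angular coordinate. By Theorem \ref{thm:lef}(2), this part of $\theta^*T$ coincides with $Y_j\times\pi^{-1}(A)$ as a generalized complex manifold. Gluing, we get a compact generalized complex manifold
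\[
V\;:=\;(Y_j\times E)\cup G\;,\qquad\text{where }G:=\theta^*T|_P\;.
\]
By Theorem \ref{thm:lef}(1), and since $\varphi$ is the identity on $U$, a collar of $\del V$ is the product $Y_{j+1}\times(U,\delta\omega_F)$. This is also a collar of the boundary of $Y_{j+1}\times F\subset M'$. We may therefore replace $Y_{j+1}\times F$ by $V$, and we set
\[
M\;:=\;V\cup_{Y_{j+1}\times\del F}C'\;.
\]
This is a closed generalized complex manifold. It has generic type $t$, because $V$ is locally the product of $Y_j$ or $Y_{j+1}$ with a symplectic manifold.

The manifold $M$ contains $Y_j\times(E,\omega_E)$, and hence $Y_j\times(W,c\delta\omega)$. By the first paragraph of the proof, it remains to check (a) and (b) for $E$, whose boundary and cap are
\[
\del E\;=\;T\cup(D\times\del F)\;,\qquad C^+\;=\;G\cup_{P\times\del F}C'\;.
\]

\smallskip
\emph{Step 2: property (a).} Consider
\[
\{*\}\times\del E\;\subset\;C_1:=(\{*\}\times\del E)\cup C'\;\subset\;C^+\;.
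\]
The two pieces of $C_1$ meet along $\{*\}\times D\times\del F$. This deformation retracts onto a single copy of $\del F$ in $\del C'=Y_{j+1}\times\del F$. By (a) for $C'$, the pair $(C_1,\{*\}\times\del E)$ is $(n-2)$-connected.

Next, $C^+=C_1\cup G$, and
\[
C_1\cap G\;=\;G|_{\{*\}\times\del D}\,\cup\,(P\times\del F)\;.
\]
By Proposition \ref{prop:flag}(2), the base $P$ is obtained from $\{*\}\times\del D$, up to homotopy, by attaching cells of dimension at least $b_j$. By \eqref{eq:dual}, the fibre $F$ is obtained from $\del F$ by attaching cells of dimension at least $n-j-1$. The bundle $G$ is trivial over each cell of the base. So $G$ is obtained from $C_1\cap G$ by attaching cells of dimension at least
\[
b_j+(n-j-1)\;\geq\;n-1\;,
\]
where we used \eqref{eq:ab}. Hence $(C^+,C_1)$ is $(n-2)$-connected, and (a) follows.

\smallskip
\emph{Step 3: property (b).} Let $r'\colon C'\to\del F$ be given by (b) for $C'$. Define a map $Y_{j+1}\to D$ to be the projection on $Y_j\times D$ and to be $\theta\colon P\to\del D$ on $P$. Compose it with the projection $\del C'\to Y_{j+1}$. As $D$ is contractible, the result extends to a map $g\colon C'\to D$.

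The map $(g,r')\colon C'\to D\times\del F$ and the natural map $G\to T$ agree on $P\times\del F$. Together they define a map $C^+\to\del E$, which is the projection on $Y_j\times\del E$.
\end{proof}

\section{Homotopy types and Chern classes}

\begin{thm}\label{thm:main}
Let $n\geq 2$ and $0\leq t\leq n$. Let $K$ be a connected finite CW complex of dimension at most $n-\max\{t,1\}$, and let $\xi$ be a complex vector bundle over $K$. Then there exist a closed connected generalized complex manifold $X$, of dimension $2n$ and generic type $t$, and maps $s\colon K\to X$ and $r\colon X\to K$ such that:
\begin{enumerate}
\item $r\circ s$ is homotopic to the identity;
\item $r$ is $(n-1)$-connected;
\item $s^*TX$ is stably isomorphic to $\xi$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $j:=\max\{t,1\}$. By Lemma \ref{lem:thick}, we may assume that $K$ is a Weinstein domain $W$ of dimension $2n-2j$ and that $\xi=TW$. Theorem \ref{thm:cap} gives
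\[
X\;=\;(Y_j\times W)\cup C\;.
\]
Let $s$ be the inclusion of $\{*\}\times W$. Let $r$ be the projection on $Y_j\times W$, extended over $C$ by (b). Then $r\circ s$ is the identity. The structure on $Y_j\times W$ is a product, so $s^*TX\cong\C^j\oplus TW$. This proves (1) and (3).

Set $X_1:=(\{*\}\times W)\cup C$. By (a), the pair $(X_1,\{*\}\times W)$ is $(n-2)$-connected. The manifold $X$ is obtained from $X_1$ by attaching products of cells of $(Y_j,*)$ and cells of $(W,\del W)$. By \eqref{eq:ab} and \eqref{eq:dual}, these have dimension at least
\[
a_j+(n-j)\;\geq\;n-1\;.
\]
Thus $X$ is connected, and $s_*$ is surjective on $\pi_k$ for $k\leq n-2$. Since $r_*s_*$ is the identity, $r_*$ is bijective on $\pi_k$ for $k\leq n-2$ and surjective for every $k$. This proves (2).
\end{proof}

\begin{cor}\label{cor:main}
Let $n\geq2$, let $M$ be a connected CW complex with finite $(n-1)$-skeleton, and let $\xi$ be a complex vector bundle over $M$. Then there exist a closed, generically symplectic, generalized complex manifold $X$ of dimension $2n$ and a map $f\colon X\to M$ such that $f$ induces isomorphisms on $\pi_k$ and $H^k$ for $k\leq n-2$, and $c_k(X)=f^*c_k(\xi)$ for $2k\leq n-2$.
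\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main}, with $t=0$, to the $(n-1)$-skeleton $K$ of $M$. Let $f$ be $r$ followed by the inclusion $K\subset M$. Both maps are $(n-1)$-connected, which gives the isomorphisms. In degrees up to $n-2$, the map $s^*$ is the inverse of $r^*$, and $s^*c_k(X)=c_k(\xi|_K)$.
\end{proof}

Taking $t=1$ instead, we get the same statement for structures of generic type $1$. So both parities of the type occur.

\section{Examples: spheres and nilmanifolds}

\begin{ex}
Let $K$ be a point, let $W$ be a ball, and take all the Lefschetz fibrations to be trivial. Then each step of the proof of Theorem \ref{thm:cap} leaves the underlying manifold unchanged, and $X=Y_n$. This is $S^n\times S^n$ for $n$ odd and $S^{n-1}\times S^{n+1}$ for $n$ even.

For $n$ even, this construction cannot make $r$ an $n$-connected map. Indeed, $X$ would then be $(n-1)$-connected, so that $\chi(X)\geq2$. But $\chi(Y_j)=\chi(P_j)=0$, so the replacement in Step 1 does not change the Euler characteristic, and we always have $\chi(X)=0$.
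\end{ex}

\begin{ex}
Let $K$ be a nilmanifold of dimension $d$, with fundamental group $\Gamma$ and Lie algebra $\mathfrak g$. The dimension may be odd, and $K$ need not carry any invariant generalized complex structure, as in the $8$-dimensional example of \cite{cg-nil}. Take $n=d+2$ and $t\in\{0,1,2\}$. We obtain a closed generalized complex manifold $X$, of dimension $2d+4$ and generic type $t$, that has $K$ as a homotopy retract and satisfies
\[
\pi_1(X)\cong\Gamma\;,\qquad\pi_k(X)=0\quad\text{for }2\leq k\leq d\;.
\]
By Nomizu's theorem \cite{nomizu}, the whole cohomology algebra of $\mathfrak g$ is the part of $H^\bullet(X;\R)$ of degree at most $d$.
\end{ex}

\begin{ex}
Let $K=\mathbb{HP}^q$ and $n=4q+2$, and let $\xi$ be any complex vector bundle over $K$. We obtain a closed, generically symplectic manifold $X$ of dimension $8q+4$, with the integral cohomology ring of $\mathbb{HP}^q$ and the Chern classes of $\xi$ in degrees up to $4q$. For $q\geq1$, it is $3$-connected, so no symplectic manifold has the same homotopy $2$-type.
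\end{ex}

\end{document}
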